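\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newdefinition{rmk}[equation]{Remark}
\newproof{conventions}{Conventions}
\numberwithin{equation}{section}

\title{The homotopy groups of $S_{E(2)}$ at $p \ge 5$ from those of the Moore spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short derivation of $H^*M_0^2$, and hence of $\pi_*S_{E(2)}$, from Shimomura's mod $p$ calculation at primes $p\ge5$. The $v_0$-Bockstein differentials of Shimomura and Yabe are not assumed. Those leaving the $0$-line come from the binomial theorem. Those leaving the $1$-line are forced by $\delta^2=0$ and the formula $\eta_R(v_1)=v_1+pt_1$.
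\end{abstract}

\maketitle

\section{Introduction}

The second layer of the chromatic tower is the fiber
$$ M_2S \rightarrow S_{E(2)} \rightarrow S_{E(1)}. $$
For $p\ge5$ its homotopy groups are a regrading of the groups $H^*M_0^2$ of Miller, Ravenel, and Wilson \cite{MRW}. These are reached by two Bockstein spectral sequences (BSS). The $v_1$-BSS leads from $H^*M_2^0$ to $H^*M_1^1$, and the $v_0$-BSS leads from $H^*M_1^1$ to $H^*M_0^2$.

Ravenel computed $H^*M_2^0$ \cite{Ravenel}. The $v_1$-BSS was completed by Shimomura \cite{Shimomura}, following \cite{MRW} and \cite{ST}. This mod $p$ calculation is by now well understood: there is a pictorial account in \cite{Sadofsky}, and there are later derivations by Lader \cite{Lader} and, at large primes, by Peterson and VanKoughnett \cite{PV}.

The $v_0$-BSS is the hard step. Its $0$-line is treated in \cite{MRW}, and the rest was determined by Shimomura and Yabe \cite{SY} by long calculations in the cobar complex. Behrens \cite{Behrens} corrected their answer and put it in a much clearer form, but his proof takes its differentials from \cite{SY}. One consequence of the calculation, the structure of the $K(1)$-localization of $S_{K(2)}$, now has a geometric proof \cite{BMRSSWZ}. We know of no second derivation of $H^*M_0^2$ itself.

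In this paper we prove Behrens's theorem directly from the theorems of Ravenel and Shimomura. These two mod $p$ statements are also the starting point of \cite{SY} and \cite{Behrens}. No result of those two papers is used, and no explicit cocycle of degree greater than one is needed.

The main idea is the following. Take a $v_1$-BSS differential from the $1$-line to the $2$-line, represent it by an equation $\delta f=\gamma_0$ mod $p$, and lift:
$$ \delta f=\gamma_0+p\gamma_1+p^2\gamma_2+\cdots. $$
In the cases that matter, $\gamma_0$ is detected by $g_1$ times a power of $v_2$ and a power of $v_1$ whose exponent is prime to $p$. Since $\eta_R(v_1)=v_1+pt_1$, the coboundary of $\gamma_0$ contains $p$ times a nonzero multiple of $h_0g_1$. Since $\delta^2f=0$, this term is cancelled by $p\,\delta\gamma_1$. Only one $v_1$-BSS differential has that target, so $\gamma_1$ is detected by its source. The argument then repeats with $\gamma_1$, and continues until it reaches $g_0$. The terms $\gamma_k$ found in this way are the targets of all the $v_0$-BSS differentials on the $1$-line. What has to be checked is that no other class interferes, and this is an exercise in congruences.

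Several ingredients are borrowed. The use of $p$th powers on the $0$-line comes from \cite{MRW}. The removal of the center of the stabilizer group is due to Goerss, Henn, Karamanov, and Mahowald, and was applied to this problem in \cite{Behrens}. From \cite{Behrens} we also take the notation, the term ``hook'', and the practice of keeping track of leading terms only.

Sections~\ref{sec:M20} and~\ref{sec:M11} state the two inputs. Section~\ref{sec:norm} removes the center and sets up the filtration by order of pole. Section~\ref{sec:M02} computes $H^*M_0^2$. Section~\ref{sec:dict} rewrites the answer in Behrens's families, and Section~\ref{sec:E2} deduces $\pi_*S_{E(2)}$.

\begin{conventions}
Throughout, $p\ge5$ and $q=2(p-1)$. We write $\nu$ for the $p$-adic valuation, with $\nu(0)=\infty$, and $\doteq$ for equality up to a factor in $\FF_p^\times$. Cochains are continuous inhomogeneous group cochains, with coboundary $\delta$. As in \cite{Behrens}, $h_1$ is normalized to have internal degree $-q$.
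\end{conventions}

\section{$H^*M_2^0$}\label{sec:M20}

Let $E_*=\WW[[u_1]][u^{\pm1}]$ be the Lubin--Tate ring of height $2$, where $\WW=W(\FF_{p^2})$. Put
$$ R=E_0,\qquad \mm=(p,u_1),\qquad v_1=u^{p-1}u_1,\qquad v_2=u^{p^2-1}. $$
By Morava's change of rings theorem \cite{Morava}, the groups $H^*M_2^0$, $H^*M_1^1$, and $H^*M_0^2$ are the cohomology of the extended stabilizer group $\GG_2$ with coefficients in $E_*/(p,v_1)$, $E_*/(p,v_1^\infty)$, and $E_*/(p^\infty,v_1^\infty)$. We have
$$ gv_1=v_1+p\,t_1(g),\qquad g\in\GG_2, $$
where $t_1\colon\GG_2\to E_q$ represents the class $h_0$ modulo $\mm$.

\begin{thm}[Theorem~3.2 of \cite{Ravenel}]\label{thm:Ravenel}
There is an isomorphism
$$ H^*M_2^0\cong\FF_p[v_2^{\pm1}]\{1,h_0,h_1,g_0,g_1,h_0g_1\}\otimes E[\zeta]. $$
The classes $h_0,h_1,g_0,g_1,\zeta$ have bidegrees $(1,q)$, $(1,-q)$, $(2,q)$, $(2,-q)$, $(1,0)$, and $h_0g_1$ is the product of $h_0$ and $g_1$.
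\end{thm}

For $x$ among $1,h_0,h_1,g_0,g_1,h_0g_1$ we call $(x)_T=v_2^Tx$ a \emph{basis element}.

\section{$H^*M_1^1$}\label{sec:M11}

For $l\ge0$ put $\rho_l=(p^l-1)/(p-1)$ and $A_l=(p+1)\rho_l$, and set $A_{-1}=-2$. Put
$$ a_0=1,\quad G_0=g_0,\qquad a_l=(p+1)p^{l-1}-1,\quad G_l=v_2^{-\rho_{l-1}}g_1\quad(l\ge1). $$

Write a nonzero integer as $T=sp^n$ with $p\nmid s$. Call $T$ \emph{exceptional} if $s\equiv-1\pmod p$, and \emph{regular} otherwise. Define an integer $e(T)$ and a basis element $\xi_T$ by
$$
\begin{array}{lll}
e(T)=n, & \xi_T=(h_0)_T, & T\text{ regular},\\
e(T)=n-1, & \xi_T=(h_0)_{T+p^n-p^{n-1}}, & T\text{ exceptional},\ n\ge1,\\
e(T)=-1, & \xi_T=(h_1)_{T+1}, & T\text{ exceptional},\ n=0.
\end{array}
$$
Set $e(0)=\infty$ and $\xi_0=(h_0)_0$. For $l\ge0$, the inequality $l\le e(T)$ says that $p^l\mid T$ and $T/p^l\not\equiv-1\pmod p$.

\begin{thm}[Section~4 of \cite{Shimomura}]\label{thm:Shimomura}
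The nonzero differentials of the $v_1$-BSS are the following and their multiples by $\zeta$. Here $n=\nu(T)$, and the exponent $*$ is determined by the degrees.
\begin{align*}
(X)&& d(1)_T&\doteq
\begin{cases}v_1(h_1)_T,&n=0,\\ v_1^{a_n}(h_0)_{T-p^{n-1}},&n\ge1,\end{cases}&&T\ne0,\\
(Y)&& d\,\xi_T&\doteq v_1^{*}\,(G_{e(T)+1})_T,&&T\ne0,\\
(G)&& d(G_l)_T&\doteq v_1^{a_l}(h_0G_{l+1})_T,&&0\le l\le e(T).
\end{align*}
Every basis element other than $(1)_0$ and $(h_0)_0$ occurs exactly once in this list.
\end{thm}

Line $(Y)$ combines the three families of differentials on the $1$-line, as they are displayed in \cite[Section~3]{Behrens}.

\section{The norm one subgroup}\label{sec:norm}

Let $\Gamma$ be the kernel of the reduced norm $\GG_2\to\ZZ_p^\times/\mu_{p-1}$. This map is an isomorphism on the central subgroup $1+p\ZZ_p$, so $\GG_2=\Gamma\times(1+p\ZZ_p)$. Given an integer $m$, write
$$ r=\nu(m)+1,\qquad D_k=E_{qm}/(p^k,v_1^\infty)\quad(1\le k\le\infty). $$

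\begin{lem}\label{lem:center}
The group $H^{*,t}M_0^2$ vanishes unless $q\mid t$, and
$$ H^{*,qm}M_0^2\cong
\begin{cases}H^*(\Gamma;D_r),&m\ne0,\\ H^*(\Gamma;D_\infty)\otimes E[\zeta],&m=0.\end{cases} $$
\end{lem}

\begin{proof}
A central element $a\in\ZZ_p^\times$ acts on $E_{2i}$ by $a^{i}$. Applied to $\mu_{p-1}$, this gives the vanishing. If $m\ne0$, the generator $1+p$ acts on $E_{qm}$ by $1$ plus a unit multiple of $p^r$. Since $D_\infty$ is divisible, the cohomology of $1+p\ZZ_p$ with these coefficients is $D_r$, concentrated in degree $0$. If $m=0$, the action is trivial and the K\"unneth theorem applies.
\end{proof}

The subgroup $1+p\ZZ_p$ also acts trivially on $E_*/p$. The $v_1$-BSS for $\Gamma$ is therefore that of Theorem~\ref{thm:Shimomura} with $\zeta$ set to zero. From now on all cochains are cochains on $\Gamma$.

\subsection*{Orders of poles}

Let $\OO$ be the $p$-adic completion of $R[u_1^{-1}]$, so that $\OO/p=\FF_{p^2}((u_1))$. Each $\OO/p^k$ has its $u_1$-adic topology. Put $L_P=u_1^{-P}R$. Division by $v_1^P$ identifies $E_{qP}$ with $L_P$, and $v_1^P$ is invariant modulo $p^{\nu(P)+1}$. Hence there are equivariant isomorphisms
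\begin{equation}\label{eq:Dk}
D_k\cong\OO/(L_m+p^k\OO)\qquad\text{for finite }k\le r.
\end{equation}
Note that $\OO/L_P$ has no $p$-torsion.

For $f=\sum c_iu_1^{-i}\in\OO$ put $\norm f=\sup_i\,(i-\nu(c_i))$. Thus $\norm f\le P$ means
$$ f\in L_P+pL_{P+1}+p^2L_{P+2}+\cdots, $$
and dividing by $p$ raises $\norm f$ by one. For a cochain we take the supremum over its values. We write $\bar f$ for reduction mod $p$. We write $\tilde\gamma$ for the lift of a mod $p$ cochain $\gamma$ obtained by taking Teichm\"uller representatives of the coefficients; this preserves the order of the pole.

Let $\alpha=t_1/v_1$, a $1$-cochain with values in $L_1$. Then $gv_1/v_1=1+p\alpha(g)$, so $\frac1p\log(1+p\alpha)$ is a cocycle with values in $\OO$ which reduces to $\bar\alpha$.

\begin{lem}\label{lem:pole}
Every cochain $f$ with values in $\OO$ satisfies $\norm{\delta f}\le\norm f$. If $f$ has values in $L_P$, then
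$$ \delta f\equiv-Pp\,\alpha\cup f\pmod{L_P+p^2\OO}. $$
\end{lem}

\begin{proof}
The element $gu_1$ is $(1+p\alpha(g))u_1$ times a unit of $R$. So for $h\in L_P$ we have $gh=(1+p\alpha(g))^{-P}h'$ with $h'\in L_P$. Expand the first factor, and note that $(p\alpha(g))^j\in p^jL_j$.
\end{proof}

\subsection*{Hooks}

Filter $F_\infty=C^*(\Gamma;\OO/p)$ by the subcomplexes $F_P=C^*(\Gamma;L_P/p)$. For a basis element $\theta$, let $P(\theta)$ be its internal degree divided by $q$. Then $H^*(F_P/F_{P-1})$ is spanned by the $\theta$ with $P(\theta)=P$. There is at most one of these in each cohomological degree, and there are none unless $P\equiv0,\pm1\pmod{p+1}$. A cochain has \emph{leading term} $\theta$ if it lies in $F_{P(\theta)}$ and its image in $F_{P(\theta)}/F_{P(\theta)-1}$ is a cocycle representing a nonzero multiple of $\theta$.

The spectral sequence of this filtration is the $v_1$-BSS. For each differential from $\theta$ to $\theta'$, choose a cochain $f_\theta$ with leading term $\theta$ such that $\delta f_\theta$ has leading term $\theta'$. We call the differential a \emph{hook}, with \emph{top} $P(\theta)$ and \emph{bottom} $P(\theta')$. It \emph{spans} $m$ if $P(\theta')\le m<P(\theta)$. With $n=\nu(T)$ and $e=e(T)$, the hooks are as follows.
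\begin{equation}\label{eq:hooks}
\begin{array}{c|l|l|l}
\text{type}&\text{source}&\text{top}&\text{bottom}\\\hline
X&(1)_T&(p+1)T&(p+1)T-a_n\\
Y&\xi_T,\ T\text{ regular}&(p+1)T+1&(p+1)T-A_e-1\\
Y&\xi_T,\ T\text{ exceptional}&(p+1)(T+p^n)-a_n&(p+1)T-A_e-1\\
G&(G_l)_T&(p+1)T-A_{l-1}-1&(p+1)T-A_l
\end{array}
\end{equation}

\begin{lem}\label{lem:window}
For $m<m'\le\infty$, the group $H^*(F_{m'}/F_m)$ has a basis consisting of
\begin{itemize}
\item the $f_\theta$ whose hook spans $m$ and has top at most $m'$,
\item the $\delta f_\theta$ whose hook spans $m'$ and has bottom greater than $m$,
\item those of $1$ and $\bar\alpha$ which lie in $F_{m'}$ but not in $F_m$.
\end{itemize}
\end{lem}

\begin{proof}
The cochains $1,\bar\alpha,f_\theta,\delta f_\theta$ span a filtered subcomplex of $F_\infty$. Their leading terms run once through the basis elements. The inclusion is therefore a quasi-isomorphism on each $F_P/F_{P-1}$, and hence on $F_{m'}/F_m$. For the subcomplex the assertion is clear.
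\end{proof}

In particular, $H^*(\Gamma;D_1)=H^*(F_\infty/F_m)$ has a basis indexed by a set $\BB(m)$ of basis elements. This set consists of the sources of the hooks spanning $m$, together with $(1)_0$ if $m<0$ and $(h_0)_0$ if $m\le0$. It has no element of cohomological degree greater than $2$.

Suppose $m\ne0$. For $\theta,\theta'\in\BB(m)$, write $\theta\xrightarrow{k}\theta'$ if there are cochains $f,f'$ with values in $\OO$ such that $\bar f,\bar f'$ have leading terms $\theta,\theta'$ and
$$ \delta f\equiv p^kf'\pmod{L_m+p^{k+1}\OO}. $$
Say that $\theta$ \emph{lifts} if it is the leading term of some $\bar f$ with $\delta f\equiv0$ modulo $L_m+p^r\OO$. If $\theta\xrightarrow{k}\theta'$ with $k\ge r$, then $\theta$ lifts. Every element of degree $2$ lifts, because $H^3(\Gamma;D_1)=0$.

\begin{lem}\label{lem:match}
Suppose that $\BB(m)$ is partitioned into pairs $\theta\xrightarrow{k}\theta'$ with $1\le k<r$ and single elements which lift. Then $H^*(\Gamma;D_r)$ is a direct sum of cyclic groups indexed by $\BB(m)$. Each member of a pair contributes $\ZZ/p^k$, and each single element contributes $\ZZ/p^r$.
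\end{lem}

\begin{proof}
For a pair, use (\ref{eq:Dk}) to regard $f$ as a cochain in $D_{k+1}$, and lift it to $D_{r+k}$. Then $\delta f/p^k$ is a cocycle in $D_r$ with the same reduction as $f'$. We obtain a map from a sum of complexes $\ZZ/p^r\xrightarrow{p^k}\ZZ/p^r$ and $\ZZ/p^r$ to $C^*(\Gamma;D_r)$. Modulo $p$ the generators go to cocycles whose leading terms run through $\BB(m)$, so the map is a quasi-isomorphism modulo $p$. Both complexes are free over $\ZZ/p^r$, so the map is a quasi-isomorphism.
\end{proof}

\section{$H^*M_0^2$}\label{sec:M02}

We begin with the consequences of the binomial theorem.

\begin{lem}\label{lem:power}
Let $b\ge0$ and $p^{b+1}\mid S$. There is a $1$-cochain $c$ with values in $\OO$ with the following properties.
\begin{enumerate}
\item[(a)] The leading term of $\bar c$ is $\xi_{S-p^b}$.
\item[(b)] We have $\delta c\equiv\epsilon\pmod{p^{b+2}}$ for some $\epsilon$ with $\norm\epsilon\le(p+1)S-pa_b+1$.
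\item[(c)] If $S\ne0$ and $k=\nu(S)-b$, there is $y\in\OO$ such that $\bar y$ has leading term $(1)_S$ and
$$ \delta y\equiv(S/p^b)\,c\pmod{L_{(p+1)S-pa_b}+p^{k+1}\OO}. $$
\end{enumerate}
\end{lem}

\begin{proof}
The differential on $(1)_{p^b}$ provides a homogeneous unit $x\in E_*$, congruent to $v_2^{p^b}$ modulo $\mm$, with
$$ gx/x=(1+\lambda(g))(1+p\mu(g)),\qquad\lambda(g)\in u_1^{a_b}R,\quad\mu(g)\in R. $$
The leading term of $\bar\lambda$ is $(h_0)_{-p^{b-1}}$ if $b\ge1$, and $(h_1)_0$ if $b=0$.

Suppose $N=S/p^b$ is nonzero. Since $(1+p\mu)^N\in1+pNR$, we can write
$$ \delta(x^N)=N(c_0+\tau),\qquad\tau=x^N\sum_{i\ge p}\frac1i\binom{N-1}{i-1}\lambda^i, $$
where $c_0$ has values in $E_*$ and $c_0\equiv x^N\lambda$ modulo $(p,u_1^{a_b+1})$. The cochain $N\tau$ has values in $u_1^{pa_b}E_*$. The $\mm$-adic valuation extends to an invariant valuation on $E_*[1/p]$, and the $i$th term of $\tau$ has valuation at least $ia_b-\nu(i)\ge pa_b-1$. Hence $\delta c_0=-\delta\tau$ has values in $\mm^{pa_b-1}E_*$.

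Now put $c=c_0/v_1^{(p+1)S}$ and $y=x^N/v_1^{(p+1)S}$. The denominator is invariant modulo $p^{\nu(S)+1}$, and all three claims follow.

If $S=0$, form $c_0$ with $N=p^M$ for $M\ge pa_b$, and put $c=c_0/x^N$. Since $x^N$ is invariant modulo $\mm^M$, claims (a) and (b) follow as before.
\end{proof}

For the next two results, fix $T\ne0$ with $n=\nu(T)\ge1$, and put $e=e(T)$. We shall correct a cochain one power of $p$ at a time, and each step may raise the order of the pole by one. The corrections will be confined by the increasing sequence
$$ m_j=(p+1)(T+p^j)+1\quad(0\le j<n),\qquad m_n=m_{n-1}+1,\qquad m_{n+1}=m_{n-1}+2. $$

\begin{lem}\label{lem:cuts}
Let $0\le j\le n+1$.
\begin{enumerate}
\item[(a)] Every $Y$-hook spanning $m_j$ has bottom at most $(p+1)T-A_e-1$.
\item[(b)] For $0\le l\le e$, the group $H^2(F_{m_j}/F_{(p+1)T-A_l})$ is spanned by $f_{(G_l)_T}$.
\item[(c)] $H^2(F_{m_j}/F_{(p+1)T+2})=0$.
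\end{enumerate}
\end{lem}

\begin{proof}
We use table (\ref{eq:hooks}) and the inequality $\rho_d<p^d-p^{d-1}$.

(a) No hook has an end congruent to $2$ or $3$ modulo $p+1$, so we may assume $j<n$. Let the hook of $\xi_{T'}$ span $m_j$, and put $n'=\nu(T')$ and $e'=e(T')$.

Suppose first that $n'<n$. Let $(S,d)$ be $(T',n')$ if $T'$ is regular, and $(T'+p^{n'},n'+1)$ if $T'$ is exceptional. Then $p^d$ divides both $S$ and $T$. The hook has top at most $(p+1)S+1$ and bottom at least $(p+1)S-A_d-1$, so
$$ 0<S-T-p^j\le\rho_d. $$
This is impossible, since a positive integer congruent to $-p^j$ modulo $p^d$ is at least $p^d-p^{d-1}$.

Thus $n'\ge n$ and $e'\ge n-1$. The bottom is $(p+1)(T'-\rho_{e'})-1$. With $d=\min(e',n)$ we have
$$ T'-\rho_{e'}=T-\rho_d+ip^n $$
for some integer $i$. Since the bottom is at most $m_j$, the left side is at most $T+p^{n-1}$, and so $i\le0$. If $i<0$ or $d=n$, then $T'-\rho_{e'}\le T-\rho_n\le T-\rho_e$, as required. Otherwise $T'=T$, and the bottom is $(p+1)T-A_e-1$.

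(b) By (a) and Lemma~\ref{lem:window}, only $G$-hooks contribute. Let the hook of $(G_{l'})_{T'}$ span $(p+1)T-A_l$. This means that $T'=T-\rho_l$ if $l'=0$, and that
$$ \rho_{l'-1}<T'-T+\rho_l\le\rho_{l'}\qquad\text{if }l'\ge1. $$

Suppose $l'\le n$, so that $p^{l'}\mid T'-T$. We cannot have $l'>l$, for then $0<T'-T<p^{l'}$. So $l'\le l$, and the only solution is $T'=T-p^{l'}\rho_{l-l'}$. If $l'<l$, then $T'/p^{l'}\equiv-1\pmod p$, contrary to $l'\le e(T')$. Hence the hook is that of $(G_l)_T$.

Suppose $l'>n$. Then $T'-\rho_{l'-1}$ is congruent to $T-\rho_n$ modulo $p^n$, and it exceeds $T-\rho_l\ge T-\rho_n$. It is therefore at least $T+p^n-\rho_n>T+p^{n-1}$. So the top of the hook is at least $(p+1)(T+p^{n-1})+p>m_{n+1}$, and the hook does not contribute.

(c) Again only $G$-hooks contribute. Their bottoms are multiples of $p+1$, so one which spans $(p+1)T+2$ also spans $(p+1)T$. It is not the hook of $(G_0)_T$. By the proof of (b) with $l=0$, its top exceeds $m_{n+1}$.
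\end{proof}

The following proposition contains all the differentials on the $1$-line.

\begin{prop}\label{prop:stairs}
There is a $1$-cochain $f$ with values in $\OO$ such that $\bar f$ has leading term $\xi_T$ and
$$ \delta f\equiv\tilde\gamma_0+p\tilde\gamma_1+\cdots+p^{n+1}\tilde\gamma_{n+1}\pmod{p^{n+2}}, $$
where $\gamma_j$ has leading term $(G_{e+1-j})_T$ for $0\le j\le e+1$. If $T$ is exceptional, the one remaining term $\gamma_{n+1}$ lies in $F_{(p+1)T+2}$.
\end{prop}

\begin{proof}
For $j=0,\dots,n+1$ in turn, we arrange that
\begin{equation}\label{eq:induct}
\delta f\equiv\sum_{i<j}p^i\tilde\gamma_i+p^j\epsilon\pmod{p^{n+2}},\qquad\norm\epsilon\le m_j.
\end{equation}
At each stage it suffices to write $\bar\epsilon=\gamma_j+\delta\beta$, with $\gamma_j$ as asserted and $\beta\in F_{m_j}$. Indeed, we then replace $f$ by $f-p^j\tilde\beta$ and $\epsilon$ by $(\epsilon-\tilde\gamma_j-\delta\tilde\beta)/p$. By Lemma~\ref{lem:pole}, the new $\epsilon$ satisfies $\norm\epsilon\le m_j+1\le m_{j+1}$.

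\medskip\noindent\textbf{Step 1: $j=0$.}
If $T$ is regular, take $f=\tilde f_{\xi_T}$ and $\beta=0$. Here $\norm f=(p+1)T+1\le m_0$.

If $T$ is exceptional, take for $f$ the cochain $c$ of Lemma~\ref{lem:power}, with $b=n$ and $S=T+p^n$. Then (\ref{eq:induct}) holds, because
$$ (p+1)S-pa_n+1=(p+1)(T+1)<m_0. $$
Apply Lemma~\ref{lem:window} to $F_{P(\xi_T)}/F_{m_0}$, noting that $P(\xi_T)>m_0$. It expresses $\bar f$ as the sum of a cocycle, an element $\beta\in F_{m_0}$, and a linear combination of cochains $f_\theta$ whose $Y$-hooks span $m_0$. The coefficient of $f_{\xi_T}$ is nonzero. By Lemma~\ref{lem:cuts}(a), the other hooks have lower bottoms than that of $\xi_T$. Hence $\gamma_0=\delta(\bar f-\beta)$ has leading term $(G_{e+1})_T$. Subtracting $\beta$ does not change the leading term of $\bar f$.

\medskip\noindent\textbf{Step 2: the equation $\delta^2f=0$.}
Let $j\ge1$, and let $P$ be the order of the pole of $\gamma_{j-1}$. Apply $\delta$ to (\ref{eq:induct}) and reduce modulo $L_P+p^{j+1}\OO$. The pole orders of the $\gamma_i$ increase by at least $2$ at each step, so $\gamma_i\in F_{P-(j-i)}$ for $i<j-1$. By Lemma~\ref{lem:pole} these terms drop out, and the term $i=j-1$ contributes $-Pp^j\alpha\cup\tilde\gamma_{j-1}$. Dividing by $p^j$ gives
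\begin{equation}\label{eq:key}
\delta\bar\epsilon\equiv P\,\bar\alpha\cup\gamma_{j-1}\pmod{F_P}.
\end{equation}

\medskip\noindent\textbf{Step 3: $1\le j\le e+1$.}
Put $l=e+1-j$. Then $\gamma_{j-1}$ has leading term $(G_{l+1})_T$, and $P=(p+1)T-A_l-1$. This is congruent to $-1$ or $-2$ modulo $p$. So (\ref{eq:key}) shows that $\delta\bar\epsilon$ has leading term $(h_0G_{l+1})_T$, in filtration $P+1$. By Lemma~\ref{lem:cuts}(b),
$$ \bar\epsilon=z\,f_{(G_l)_T}+\epsilon'+\delta\beta,\qquad z\in\FF_p,\quad\epsilon'\in F_{P+1},\quad\beta\in F_{m_j}. $$
If $z$ were zero, $\delta\bar\epsilon=\delta\epsilon'$ would vanish in $H^3(F_{P+1}/F_P)$. So $z\ne0$, and $\gamma_j=\bar\epsilon-\delta\beta$ has leading term $(G_l)_T$.

\medskip\noindent\textbf{Step 4: $T$ exceptional and $j=n+1$.}
Here $P=(p+1)T+1$, so $\delta\bar\epsilon\in F_{(p+1)T+2}$ by (\ref{eq:key}). Apply Lemma~\ref{lem:cuts}(c).
\end{proof}

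We can now read off the cohomology. For a given $m$, write
$$ J(T)=(p+1)T-m. $$

\begin{thm}\label{thm:main}
The group $H^{*,t}M_0^2$ vanishes unless $t=qm$. For $m\ne0$, it is a direct sum of cyclic groups, one for each element listed below. The summand has the cohomological degree of that element, and its order is $p^{\min(\kappa,\,\nu(m)+1)}$. The indices $S$ and $T$ range over all integers, including $0$.
$$
\begin{array}{c|l|l|c}
&\text{elements}&\text{conditions}&\kappa\\\hline
1&(1)_S&J(S)=1&1\\
2&(1)_S,\ \ \xi_{S-p^b}&0\le b<\nu(S),\quad a_b<J(S)\le a_{b+1}&\nu(S)-b\\
3&\xi_T&0\le l\le e(T),\quad J(T)=A_l+1&1\\
4&\xi_T,\ \ (G_l)_T&0\le l\le e(T),\quad A_{l-1}+1<J(T)\le A_l&e(T)+1-l
\end{array}
$$
For $m=0$, it is $\QQ/\ZZ_{(p)}\otimes\ZZ\{h_0,g_0\}\otimes E[\zeta]$.
\end{thm}

\begin{proof}
By (\ref{eq:hooks}), the table lists each element of $\BB(m)$ once. Rows 3 and 4 contain the $\xi_T$ with $J(T)\ge0$. Row 2 contains the $\xi_T$ with $J(T)<0$, for which $T=S-p^b$ is exceptional.

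If $p\nmid m$, then $r=1$ and Lemma~\ref{lem:center} finishes the proof. Suppose that $p\mid m$ and $m\ne0$, so that $J(T)\equiv T\pmod p$. We verify the hypothesis of Lemma~\ref{lem:match}.

\medskip\noindent\emph{Rows 1 and 3.}
In row 3, $A_l+1$ is prime to $p$. So $p\nmid T$, which gives $l=0$ and $J(T)=1$. Conversely, $J(T)=1$ forces $T\equiv1\pmod p$, so that $e(T)=0$. The two rows thus have the same index $T$, and $(p+1)T=m+1$ is prime to $p$. Lemma~\ref{lem:pole}, applied to $\tilde f_{(1)_T}$, gives $(1)_T\xrightarrow{1}\xi_T$.

\medskip\noindent\emph{Row 4.}
If $T=0$, then $\kappa=\infty$, and $\xi_0$ lifts to $\frac1p\log(1+p\alpha)$. Suppose $T\ne0$. Then $p\mid T$, since otherwise $l=0$ and $J(T)=0\not\equiv T$. In Proposition~\ref{prop:stairs}, the terms $\gamma_j$ with $j<\kappa$ have poles of order at most $(p+1)T-A_l-1<m$. Therefore
$$ \xi_T\xrightarrow{\kappa}(G_l)_T. $$
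For any $T$, if $\kappa\ge r$ then both elements lift, the second because it has degree $2$.

\medskip\noindent\emph{Row 2.}
Since $p\mid J(S)$, the bound $J(S)\le a_{b+1}$ gives $J(S)\le pa_b$. For $S\ne0$, Lemma~\ref{lem:power}(c) gives
$$ (1)_S\xrightarrow{\kappa}\xi_T,\qquad T=S-p^b. $$
The element $(1)_0$ lifts to the constant $1$. It remains to show that $\xi_T$ lifts when $\kappa\ge r$. In that case $p^{r-1}$ divides $S$, and hence $J(S)$. As $0<J(S)<p^{b+2}$, we have $r\le b+2$.

If $b\ge1$, then $J(T)$ is a negative multiple of $p$, so $m\ge(p+1)T+p$. All the $\gamma_j$ of Proposition~\ref{prop:stairs} then lie in $F_m$, and $f$ is the required lift.

If $b=0$, then $r=2$, $J(S)=p$, and $m\equiv1\pmod{p+1}$. The cochain $c$ of Lemma~\ref{lem:power} has $\delta c\equiv\epsilon\pmod{p^2}$ with $\norm\epsilon\le m+1$. The complexes $F_{m+1}/F_m$ and $F_{m+2}/F_m$ are acyclic. Using the first, we alter $c$ by the lift of an element of $F_{m+1}$ so that $\delta c\equiv p\epsilon'$ modulo $L_m+p^2\OO$, with $\norm{\epsilon'}\le m+2$. By (\ref{eq:Dk}), $\bar\epsilon'$ is a cocycle modulo $F_m$, and we remove it using the second. The leading term of $\bar c$, in filtration $m+p-1$, is unchanged.

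\medskip
Lemmas~\ref{lem:center} and~\ref{lem:match} now prove the theorem for $m\ne0$. For $m=0$, the only entry of the table is row 4 with $T=l=0$, so $\BB(0)=\{(h_0)_0,(g_0)_0\}$. Both classes lift to every $D_k$, for the reasons given under row 4. Hence $H^*(\Gamma;D_\infty)$ is divisible, with $p$-torsion subgroup $H^*(\Gamma;D_1)$. Lemma~\ref{lem:center} supplies the factor $E[\zeta]$.
\end{proof}

\begin{rmk}
The proof also identifies the generators. The summand indexed by $\theta$ is generated by $f/p^k$ if $\theta$ is the source of a pair $\theta\xrightarrow{k}\theta'$ with $k<r$, and by $f/p^r$ otherwise. In each case $\bar f$ has leading term $\theta$. The pairs with $k<r$ are the differentials of the projective $v_0$-BSS of \cite[Section~5]{Behrens}.
\end{rmk}

\section{Dictionary with Behrens}\label{sec:dict}

Consider the summand indexed by $\theta=(x)_s$ in internal degree $qm$, and put $j=P(\theta)-m$. We write $x_{s/j,k}$ for an element of order $p^k$ in this summand, whenever there is one. In this notation, Theorem~\ref{thm:main} becomes the main theorem of \cite{Behrens}.

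\begin{thm}\label{thm:Behrens}
The group $H^*M_0^2$ is the direct sum of the following ten families, in which $j,k\ge1$ and $n\ge0$.
\begin{align*}
X^\infty:&\ \ 1_{sp^n/j,k},&&p\nmid s,\ \ k\le n+1,\ \ j\le a_{n-k+1},\ \ p^{k-1}\mid j;\\
X^\infty_\infty:&\ \ 1_{0/j,k},&&p^{k-1}\mid j;\\
Y_0^\infty:&\ \ (h_0)_{sp^n/j,k},&&s\not\equiv0,-1\ (\mathrm{mod}\ p),\ \ k\le n+1,\\
&&&j\le A_{n-k+1}+2,\ \ p^{k-1}\mid j-1;\\
Y^\infty_{0,\infty}:&\ \ (h_0)_{0/j,k},&&p^{k-1}\mid j-1;\\
Y^\infty:&\ \ (h_1)_{sp/j,k},&&k=1,\ j\le p-1,\ \text{ or }\ k=2,\ j=p-1,\ p\mid s;\\
Y_1^\infty:&\ \ (h_0)_{sp^n-p^{n-2}/j,k},&&n\ge2,\ \ p^{k-1}\mid j+a_{n-1},\ \text{ and either}\\
&&&j\le p^n-p^{n-2},\ \ k\le\min(\nu(s)+1,n+1),\ \text{ or}\\
&&&k\le n-1,\ \ 0<j-p^n+p^{n-2}\le A_{n-k-1}+2;\\
G^\infty:&\ \ (G_n)_{sp^n/j,k},&&s\ne0,\ \ j\le a_n,\ \ k\le e(s)+1,\ \ p^{k-1}\mid j+A_{n-1}+1;\\
G^\infty_\infty:&\ \ (G_n)_{0/j,k},&&j\le a_n,\ \ p^{k-1}\mid j+A_{n-1}+1;\\
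\zeta Y^\infty_{0,\infty}:&\ \ \zeta(h_0)_{0/1,k};\\
\zeta G^\infty_\infty:&\ \ \zeta(G_0)_{0/1,k}.
\end{align*}
\end{thm}

\begin{proof}
Make the following substitutions in Theorem~\ref{thm:main}.
$$
\begin{array}{l|c|l|l}
\text{family}&\text{rows}&\text{index}&j\\\hline
X^\infty,\ X^\infty_\infty&1,2&S=sp^n\text{ or }0&J(S)\\
Y^\infty&2&S=sp,\ b=0&J(S)-1\\
Y_1^\infty,\text{ first range}&2&S=sp^n,\ b=n-1&J(S)-a_{n-1}\\
Y_0^\infty,\ Y^\infty_{0,\infty}&3,4&T=sp^n\text{ regular, or }0&J(T)+1\\
Y_1^\infty,\text{ second range}&3,4&T=sp^n-p^{n-1}&J(T)+p^n-p^{n-2}+1\\
G^\infty,\ G^\infty_\infty&4&T=sp^n,\ l=n&J(T)-A_{n-1}-1
\end{array}
$$
An element of order $p^k$ exists exactly when $k\le\kappa$ and $p^{k-1}\mid m$. The first condition makes the index $S$ or $T$ divisible by $p^{k-1}$, so the second becomes $p^{k-1}\mid J$. For nonzero index and $k\ge2$, given that $p^{k-1}\mid J$, the condition $k\le\kappa$ reads
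\begin{align*}
k\le\nu(S)+1,&\quad J(S)\le a_{\nu(S)-k+1}&&\text{for }(1)_S,\\
k\le e(T)+1,&\quad J(T)\le A_{e(T)-k+1}+1&&\text{for }\xi_T\text{ in rows 3 and 4}.
\end{align*}
For $\xi_{S-p^b}$ and $(G_l)_T$ it is read directly from the table, using $e(sp^n)=n+e(s)$. The bounds $k\le2$ in $Y^\infty$ and $k\le n+1$ in $Y_1^\infty$ are automatic, since there $0<J(S)<p^{b+2}$. The case $m=0$ gives the four copies of $\QQ/\ZZ_{(p)}$.
\end{proof}

\begin{rmk}
In \cite{Behrens} the families $G^\infty$ and $G^\infty_\infty$ carry the further condition $k\le n+1$ when $n\ge1$. This is automatic, because $0<j+A_{n-1}+1\le A_n<p^{n+1}$. The condition on $s$ in $Y_0^\infty$ is printed as $p\nmid s$ in \cite[Section~5]{Behrens}. It should be $s\not\equiv0,-1\pmod p$, as it is in Section~6 of that paper.
\end{rmk}

\section{$E(2)$-local computations}\label{sec:E2}

The passage to homotopy groups is standard. The groups $H^{s,t}M_0^2$ are concentrated where $q\mid t$ and $s\le3$. The Adams--Novikov spectral sequence therefore has no differentials or extensions, and $H^{s,t}M_0^2\cong\pi_{t-s-2}M_2S$.

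The layer $M_0S$ has $\QQ$ in stem $0$. By \cite[Theorem~4.2]{MRW}, the layer $M_1S$ has a cyclic group generated by $v_1^m/p^{\nu(m)+1}$ in stem $qm-1$ for each $m\ne0$. It also has copies of $\QQ/\ZZ_{(p)}$ in stems $-1$ and $-2$, formed from the $p$-power fractions of $1$ and of $\frac1p\log(1+p\alpha)$.

In the chromatic spectral sequence, $d_1$ is induced by the quotient maps on coefficients. It maps $\QQ$ onto the group in stem $-1$. It maps the groups with $m<0$ isomorphically onto $X^\infty_\infty$, and it is zero on those with $m>0$. It maps the group in stem $-2$ isomorphically onto the part of $Y^\infty_{0,\infty}$ with $j=1$; write $Y^\infty_{0,\infty}[1]$ for the part with $j\ge2$. What remains of the three layers lies in stems congruent to $0$, to $-1$, and to $-2,\dots,-5$ modulo $q$, respectively. Since $q\ge8$, and nothing remains in stem $-1$, there are no further differentials or extensions. Grading each family by its internal degree, we obtain the theorem of Shimomura and Yabe in Behrens's form.

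\begin{thm}
For $p\ge5$,
\begin{align*}
\pi_*S_{E(2)}\cong{}&\ZZ_{(p)}\oplus\bigoplus_{m>0}\Sigma^{qm-1}\ZZ/p^{\nu(m)+1}\oplus\Sigma^{-2}X^\infty\\
&\oplus\Sigma^{-3}\bigl(Y_0^\infty\oplus Y^\infty_{0,\infty}[1]\oplus Y^\infty\oplus Y_1^\infty\bigr)\\
&\oplus\Sigma^{-4}\bigl(\zeta Y^\infty_{0,\infty}\oplus G^\infty\oplus G^\infty_\infty\bigr)\oplus\Sigma^{-5}\zeta G^\infty_\infty.
\end{align*}
\end{thm}

\end{document}
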